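\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\hp}{\hat\varphi}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Lie}{\mathcal L}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\Large\bf A HAMILTONIAN GAUGE FOR THE TYPE IIA FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize A short proof is given of the theorem of Fei, Phong, Picard, and
Zhang on the short-time existence and uniqueness of the Type IIA flow.
Existence follows from a gauge fixing by Hamiltonian diffeomorphisms, which
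leaves the symplectic form unchanged. Uniqueness follows from the conservation
law $\vp\wedge\p_t\vp=0$ and one energy estimate. Neither the Nash-Moser theorem
nor any curvature identity is used. The conservation law also leads to a short
proof of their Shi-type estimates and extension criterion.}
\end{abstract}

\section{Introduction}

Supersymmetric compactifications of the Type IIA string lead to equations for a
$3$-form on a $6$-dimensional symplectic manifold $(M,\om)$ \cite{TY2}. To solve
them, Fei, Phong, Picard, and Zhang \cite{FPPZ1} introduced the Type IIA flow,
which in the absence of sources is
\begin{equation}\label{flow}
\p_t\vp=d\Lambda d(|\vp|^2\star\vp).
\end{equation}
Here $\Lambda$ is contraction with $\om$, the $3$-form $\vp$ is primitive and
positive, and $\star$ and $|\vp|$ refer to the metric obtained from $\om$ and
$\vp$ by Hitchin's construction \cite{Hi}. They proved that the flow has a unique
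short-time solution for closed initial data, and that it can be continued while
$|\vp|$ and the curvature stay bounded. The later work on stability
\cite{FPPZ3} and on singularities \cite{Kl} rests on these results.

\medskip
The flow is only weakly parabolic, even on closed forms. In \cite{FPPZ1},
existence is obtained by reparametrizing it into a coupled flow of $\vp$ and
$\om$, regularizing that flow, applying the Hamilton-Nash-Moser theorem
\cite{Ha}, and then recovering primitiveness by the maximum principle. For
uniqueness, the induced flow of metrics is computed and conformally rescaled. A
Bianchi-type integrability operator is then built from special identities for
the Nijenhuis tensor, and the Hamilton-Nash-Moser theorem is applied again. A
second derivation of the flow of metrics appears in \cite{FPPZ2}, but we know of
no other proof of the theorem itself.

\medskip
The purpose of this paper is to give a proof which works only with $\vp$. It
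rests on two observations.

\smallskip
$\bullet$ The degenerate direction of the symbol is tangent to the orbits of the
Hamiltonian group, and it is detected by the function
$\vp_0\wedge\vp/\om^3$, where $\vp_0$ is the initial form. This function involves
no derivatives of $\vp$, so using it as a Hamiltonian adds a term of exactly
second order to the flow. That term removes the degeneracy. Thus
symplectomorphisms do suffice for DeTurck's trick \cite{DeT}, contrary to the
expectation in \cite[\S 2.2]{FPPZ1}.

\smallskip
$\bullet$ Every solution satisfies $\vp\wedge\p_t\vp=0$. For two solutions, the
time derivative of $\vp_1\wedge\vp_2$ therefore involves no derivatives of
$\vp_2-\vp_1$. This controls the one component of $\vp_2-\vp_1$ which the
equation does not smooth.

\medskip
Several ingredients are known. The operator $d\Lambda d$ on primitive forms is
due to Tseng and Yau \cite{TY1}, and the variation of $\star\vp$ goes back to
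Hitchin \cite{Hi}. The symbol of (\ref{flow}), the evolution of $|\vp|^2$, and
most of the identities of \S\ref{s:torsion} appear in other forms in
\cite{FPPZ1}. The polynomial nature of the flow is exploited in \cite{Fei}, and
its expression through torsion forms in \cite{Ra}. We prove what we need of
these facts. Using the adjoint of a constraint to restore parabolicity is an old
device, present in \cite[\S 5]{Ha}, and Hamiltonian reparametrizations are used
for a different flow in \cite{PM}. Our uniqueness argument follows the energy
approach of Kotschwar \cite{Ko}. Finally, \S\ref{s:shi} draws on the treatment of
torsion and curvature for the $G_2$ Laplacian flow in \cite{Br,LW}.

\section{Main results}

Throughout, $(M,\om)$ is a compact symplectic $6$-manifold without boundary.
Smooth solutions are understood to be smooth up to $t=0$.

\subsection{Short-time existence and uniqueness}

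The first statement contains \cite[Theorem 2]{FPPZ1}. Its proof occupies
\S\S\ref{s:basic}--\ref{s:short}.

\begin{theorem}\label{th:short}
Let $\vp_0$ be a smooth, closed, primitive, and positive $3$-form.

{\rm (a)} The flow (\ref{flow}) has a smooth solution with $\vp(0)=\vp_0$ on some
interval $[0,T)$, $T>0$.

{\rm (b)} Any smooth solution with $\vp(0)=\vp_0$ is closed, primitive, and
positive for as long as it exists, and $|\vp|^2\geq\min_M|\vp_0|^2$.

{\rm (c)} Two such solutions agree wherever both are defined.
\end{theorem}

We quote two standard facts from analysis. Call a linear second-order operator
$L$ on a Euclidean vector bundle over $M$ {\it strongly elliptic} if its symbol,
obtained by the substitution $\p_j\to\xi_j$, satisfies
$\langle\sigma_L(\xi)\psi,\psi\rangle\geq c|\xi|^2|\psi|^2$ with $c>0$. Let
$\|\cdot\|_k$ be the $W^{k,2}$ norm.

\smallskip
{\bf (P)} If $\mathcal P$ is a smooth quasilinear second-order operator whose
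linearization at a smooth section $\phi_0$ is strongly elliptic, then
$\p_t\phi=\mathcal P(\phi)$, $\phi(0)=\phi_0$, has a smooth short-time solution
\cite[Chapter 15]{Ta}, \cite{Hu}.

\smallskip
{\bf (G)} (G\aa rding's inequality \cite{Ta}) If $L$ is strongly elliptic, then
$(L\psi,\psi)_{L^2}\leq-c\|\psi\|_1^2+C\|\psi\|_0^2$ with $c>0$. The constants are
uniform for a smooth family $L_t$, $t\in[0,T]$.

\subsection{Shi-type estimates}

The second statement is \cite[Theorem 7]{FPPZ1}. It is proved in \S\ref{s:shi},
which is not needed for Theorem \ref{th:short}.

\begin{theorem}\label{th:shi}
Let $\vp$ be a solution as above on $[0,T)$, $T<\infty$, and suppose that
$\big|\log|\vp|^2\big|+|Rm|\leq A$, where $Rm$ is the curvature of the evolving
metric. Then $|\na^k\vp|\leq C(A,k,T,\vp_0)$ for every $k$, and the solution
extends to $[0,T+\epsilon)$ for some $\epsilon>0$.
\end{theorem}

\section{Basic identities}\label{s:basic}

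Let $\nu=\om^3/3!$, and define a skew-symmetric pairing on $3$-forms by
$\psi_1\wedge\psi_2=\{\psi_1,\psi_2\}\,\nu$. Let $P$ be the bundle of primitive
$3$-forms, defined by $\Lambda\psi=0$, or equivalently by $\om\wedge\psi=0$. By
the Lefschetz decomposition, every $4$-form $\eta$ with $\om\wedge\eta=0$ is
$\om\wedge\gamma$ for a unique $2$-form $\gamma$. This form is primitive and
equals $\Lambda\eta$.

\subsection{Hitchin's construction}

For a $3$-form $\vp$, define an endomorphism $K$ of $TM$ by
$\iota_{KX}\nu=-\vp\wedge\iota_X\vp$. By \cite{Hi}, $K^2$ is a scalar. When this
scalar is negative, $J=K/\sqrt{-K^2}$ is an almost-complex structure, and $\vp$ is
the real part of a $(3,0)$-form $\Omega=\vp+i\hp$. If $\vp$ is primitive, then
comparing types in $\om\wedge\vp=0$ shows that $\om$ has type $(1,1)$. We call
$\vp$ {\it positive} if moreover $g=\om(\cdot,J\cdot)$ is positive definite. This
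is an open condition in $P$.

For positive $\vp$, any unit vector $e_1$ extends to an orthonormal frame with
$Je_{2k-1}=e_{2k}$ in which
\begin{equation}\label{frame}
\om=e^{12}+e^{34}+e^{56},\qquad \Omega=r\,(e^1+ie^2)\wedge\kappa,\qquad
\kappa=(e^3+ie^4)\wedge(e^5+ie^6),
\end{equation}
with $r>0$. Indeed, take any such unitary frame and rotate $(e_5,e_6)$. Writing
$\kappa=\kappa_1+i\kappa_2$, we have $\kappa_1^2=\kappa_2^2=2e^{3456}$,
$\kappa_1\wedge\kappa_2=0$, $\om\wedge\kappa=e^{12}\wedge\kappa$, and
\[
\vp=r(e^1\wedge\kappa_1-e^2\wedge\kappa_2),\qquad
\hp=r(e^1\wedge\kappa_2+e^2\wedge\kappa_1).
\]
Hence $\star\vp=\hp$ and $w:=|\vp|^2=4r^2=\{\vp,\hp\}$. Taking $X=e_1$, we also
read off
\begin{equation}\label{alg}
X^\flat\wedge\hp=\om\wedge\iota_X\vp,\qquad
\vp\wedge\iota_X\vp=-\frac w2\,\iota_{JX}\nu,\qquad
\hp\wedge\iota_X\vp=\frac w2\,\iota_X\nu.
\end{equation}
In particular $K=\frac w2J$, so that
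\[
F(\vp):=w\hp=-2\vp(K\cdot,\cdot,\cdot)
\]
is a cubic polynomial in $\vp$. It maps an open subset of each fiber of $P$ into
$P$, and hence maps all of $P$ into $P$. With $Q=d\Lambda d$, the flow is
$\p_t\vp=QF(\vp)$. In this form it makes sense for all primitive $\vp$, so the
positivity in Theorem \ref{th:short}(b) is a genuine assertion.

\begin{lemma}\label{lm:var}
Let $\vp$ be positive. Write a primitive variation of $\vp$ as
$\psi=\re(c\,\Omega+\chi)$, with $c\in\mathbf C$ and $\chi$ of type $(2,1)$. Then
\[
\delta\hp=\im(c\,\Omega+\chi),\qquad
\delta w=2w\re c=2\{\psi,\hp\},\qquad \{\vp,\psi\}=-w\im c.
\]
\end{lemma}

\pf Along the variation, $\Omega$ remains a product of three $(1,0)$-forms. By
the Leibniz rule, $\delta\Omega$ has type $(3,0)+(2,1)$. Such a form is determined
by its real part, so $\delta\Omega=c\,\Omega+\chi$. The other formulas follow from
$w=\{\vp,\hp\}$ and $\chi\wedge\Omega=\chi\wedge\bar\Omega=0$. Q.E.D.

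\subsection{The operator $d\Lambda d$}

For a function $f$, define the Hamiltonian vector field $X_f$ by
$\iota_{X_f}\om=-df$. Thus $X_f=J\na f$ for any compatible pair $(g,J)$.

\begin{lemma}\label{lm:Q}
If $\psi$ is a primitive $3$-form, then $Q\psi$ is closed and primitive. If $\psi$
is also closed, then $Q(f\psi)=\Lie_{X_f}\psi$ for every function $f$.
\end{lemma}

\pf Since $\om\wedge d\psi=0$, we have $d\psi=\om\wedge\Lambda d\psi$. Applying $d$
gives $\om\wedge Q\psi=0$. Next, contracting $\om\wedge\psi=0$ with $X_f$ gives
$df\wedge\psi=\om\wedge\iota_{X_f}\psi$. If $d\psi=0$, this says that
$\Lambda d(f\psi)=\iota_{X_f}\psi$, and we apply $d$ again. Q.E.D.

\subsection{A conservation law}

Let $\vp$ be closed and positive. The form $d\Omega=i\,d\hp$ has type
$(3,1)+(2,2)$ and is purely imaginary, so it has type $(2,2)$. Hence
$d\hp=\om\wedge\tau$ for a primitive $(1,1)$-form $\tau$. By (\ref{alg}),
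\begin{equation}\label{beta}
\beta:=\Lambda dF(\vp)=\iota_{\na w}\vp+w\tau,
\end{equation}
and the flow reads $\p_t\vp=d\beta$.

\begin{lemma}\label{lm:cons}
A closed positive solution of (\ref{flow}) satisfies
\begin{equation}\label{cons}
\{\vp,\p_t\vp\}=0,\qquad\qquad \p_tw=\dv(w\na w)+2w|\tau|^2.
\end{equation}
\end{lemma}

\pf By type, $\tau\wedge\vp=\tau\wedge\hp=0$. So (\ref{alg}) gives
\[
\vp\wedge\beta=-\frac w2\,\iota_{X_w}\nu=\frac14\,w\,dw\wedge\om^2,\qquad
\beta\wedge\hp=\frac w2\,\iota_{\na w}\nu.
\]
The first form is closed, and therefore $\vp\wedge d\beta=-d(\vp\wedge\beta)=0$.
Next, $\beta\wedge d\hp=w\,\tau\wedge\tau\wedge\om=-w|\tau|^2\nu$, because
$\iota_{\na w}\vp$ has type $(2,0)+(0,2)$ and $\star\tau=-\om\wedge\tau$. By Lemma
\ref{lm:var},
\[
\p_tw\;\nu=2\,d\beta\wedge\hp=2\,d(\beta\wedge\hp)-2\,\beta\wedge d\hp
=\big(\dv(w\na w)+2w|\tau|^2\big)\nu.
\]
Q.E.D.

\section{The principal symbol}\label{s:symbol}

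For positive $\vp$, we correct the derivative of $F$ by a term of rank one, and
define an endomorphism of $P$ by
\begin{equation}\label{A}
A_\vp\psi=F'(\vp)\psi-2\{\vp,\psi\}\,\vp.
\end{equation}

\begin{lemma}\label{lm:symbol}
If $\psi$ is primitive and $\xi\wedge\psi=0$, then
$\ \xi\wedge\Lambda(\xi\wedge A_\vp\psi)=w\,|\xi|_g^2\,\psi$.
\end{lemma}

\pf Since $\im(c\,\Omega)=(\re c)\hp+(\im c)\vp$, Lemma \ref{lm:var} gives
\[
A_\vp\re(c\,\Omega+\chi)=w\im(3c\,\Omega+\chi).
\]
We may assume that $\xi=e^1$ in the frame (\ref{frame}). The conditions
$e^1\wedge\psi=\om\wedge\psi=0$ mean that $\psi=e^1\wedge\gamma$, where $\gamma$ is
a $2$-form in $e^3,\dots,e^6$ with $\gamma\wedge(e^{34}+e^{56})=0$. Write
$\gamma=\gamma_0+\re\mu$, with $\gamma_0$ real of type $(1,1)$ and
$\mu\in\mathbf C\kappa$. With $\zeta=e^1+ie^2$, the decomposition of $\psi$ is
\[
c\,\Omega=\tfrac12\,\zeta\wedge\mu,\qquad
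\chi=\zeta\wedge\gamma_0+\tfrac12\,\bar\zeta\wedge\mu.
\]
Therefore
\[
A_\vp\psi=w\im\big(\zeta\wedge\gamma_0+(2e^1+ie^2)\wedge\mu\big)
=w\,(e^2\wedge\gamma+2e^1\wedge\im\mu).
\]
Thus $e^1\wedge A_\vp\psi=w\,e^{12}\wedge\gamma=w\,\om\wedge\gamma$, and $\Lambda$
maps this to $w\gamma$. Q.E.D.

\medskip
In the rest of this section and in \S\ref{s:short}, inner products, norms, and
covariant derivatives refer to the fixed metric $g_0$ of $\vp_0$. Let $D^\dagger$
be the formal adjoint of $d:\Gamma(P)\to\Gamma(\Lambda^4T^*M)$. It takes values in
$\Gamma(P)$.

\begin{lemma}\label{lm:elliptic}
Let $\mathcal C\subset P$ be a compact set of positive forms. There is a constant
$B>0$ such that
\[
L_\vp\psi=Q(A_\vp\psi)-B\,D^\dagger d\psi
\]
is strongly elliptic on $\Gamma(P)$ for every smooth section $\vp$ with values in
$\mathcal C$.
\end{lemma}

\pf We have
$\langle\sigma_{L_\vp}(\xi)\psi,\psi\rangle
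=\langle\xi\wedge\Lambda(\xi\wedge A_\vp\psi),\psi\rangle+B|\xi\wedge\psi|^2$.
Consider the compact set where $\vp\in\mathcal C$ and $|\xi|=|\psi|=1$. By Lemma
\ref{lm:symbol}, the first term is positive where $\xi\wedge\psi=0$, and hence on
an open neighborhood of that locus. Outside this neighborhood $|\xi\wedge\psi|$
has a positive lower bound. So the sum is positive for large $B$. Q.E.D.

\section{Proof of Theorem \ref{th:short}}\label{s:short}

\subsection{Existence}

Choose $B$ as in Lemma \ref{lm:elliptic} for $\mathcal C=\vp_0(M)$, and consider
\begin{equation}\label{gauged}
\p_t\phi=Q\big(F(\phi)+f\phi\big)-B\,D^\dagger d\phi,\qquad
f=-2\{\vp_0,\phi\},\qquad \phi(0)=\vp_0.
\end{equation}
By Lemma \ref{lm:Q}, this is a quasilinear system for a section $\phi$ of the
fixed bundle $P$. Since $\{\vp_0,\vp_0\}=0$, its linearization at $\vp_0$ is
$L_{\vp_0}$. By (P), it has a smooth solution on some interval $[0,T)$, and we may
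shrink $T$ so that $\phi$ is positive.

Since $dQ=0$, we have
\[
\frac{d}{dt}\|d\phi\|_0^2=-2B\,\|D^\dagger d\phi\|_0^2\leq0.
\]
Hence $\phi$ stays closed, and by Lemma \ref{lm:Q} the system (\ref{gauged})
reduces to
\[
\p_t\phi=QF(\phi)+\Lie_{X_f}\phi.
\]
Let $\Phi_t$ be the isotopy generated by $-X_f$, with $\Phi_0=\mathrm{id}$. It
preserves $\om$, so $\Phi_t^*$ commutes with $Q$ and $F$ and preserves positivity.
The form $\vp=\Phi_t^*\phi$ then satisfies
\[
\p_t\vp=\Phi_t^*(\p_t\phi-\Lie_{X_f}\phi)=QF(\vp),\qquad\vp(0)=\vp_0.
\]
This proves (a).

\subsection{Preservation of the conditions on $\vp$}

The right-hand side of (\ref{flow}) is closed and primitive by Lemma \ref{lm:Q}.
As long as $\vp$ is positive, (\ref{cons}) and the maximum principle give
$w\geq\min_Mw(0)$. Suppose that positivity first fails at a time $t_1$. The scalar
$K^2=-w^2/4$ is still negative at $t_1$, so $J$ extends continuously to $t_1$.
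Then $g(t_1)=\om(\cdot,J\cdot)$ is non-degenerate and is a limit of positive
definite forms. It is thus positive definite, a contradiction. This proves (b).

\medskip
\noindent{\it Remark.} The metric in (\ref{flow}) is defined only for primitive
forms. One can extend the equation to all forms with $K^2<0$ by setting
$F=w\hp$, $w=\{\vp,\hp\}$, but this creates no new solutions. Indeed, suppose that
$\vp$ is primitive and positive at a time $t_1$. The operator $\Lambda$ commutes
with $d\Lambda d$ \cite{TY1}, and $\Lambda F=-w\,(\Lambda\vp)\circ J$. So
$\Lambda\vp=dh$ for $h=\int_{t_1}^t\Lambda d\Lambda F$, and
$\p_th=-\Lambda d(w\,dh\circ J)$. This scalar linear equation is parabolic near
$t_1$, where its right-hand side is $\dv_g(w\na^g h)$. Since $h(t_1)=0$, we get
$h=0$ for a short time. Together with the argument above, this shows that
primitiveness is never lost.

\subsection{Uniqueness}

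Let $\vp_1,\vp_2$ be smooth solutions on $[0,T]$ with initial value $\vp_0$. The
constants below may depend on both solutions. Set
\[
\psi=\vp_2-\vp_1,\qquad \theta=\{\vp_1,\vp_2\}=\{\vp_1,\psi\}.
\]
Both vanish at $t=0$. By the conservation law $\{\vp_j,\p_t\vp_j\}=0$,
\[
\p_t\theta=\{\p_t\vp_1,\vp_1+\psi\}+\{\vp_2-\psi,\p_t\vp_2\}
=\{\p_t\vp_1+\p_t\vp_2,\psi\}.
\]
The right-hand side is of order zero in $\psi$, with smooth coefficients. Hence
\begin{equation}\label{e1}
\frac12\frac d{dt}\|\theta\|_1^2\leq C\,\|\theta\|_1\|\psi\|_1.
\end{equation}

Since $F$ is a polynomial, (\ref{A}) gives
\[
F(\vp_2)-F(\vp_1)=A_{\vp_1}\psi+2\theta\vp_1+R,
\]
where $R$ consists of terms quadratic and cubic in $\psi$. As $\psi$ and $\na\psi$
are bounded, $|R|+|\na R|\leq C|\psi|$. Choose $B$ as in Lemma \ref{lm:elliptic}
for $\mathcal C=\vp_1(M\times[0,T])$. Since $d\psi=0$, we can write
\[
\p_t\psi=L_{\vp_1}\psi+Q(2\theta\vp_1+R).
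\]
We pair this with $\psi$, apply (G) to the first term, and integrate by parts once
in the second. This gives
\begin{equation}\label{e2}
\frac12\frac d{dt}\|\psi\|_0^2\leq-c\|\psi\|_1^2+C\|\psi\|_0^2
+C\big(\|\theta\|_1+\|\psi\|_0\big)\|\psi\|_1.
\end{equation}
Adding (\ref{e1}) and (\ref{e2}) and absorbing $\|\psi\|_1$ by Young's inequality,
we obtain
\[
\frac d{dt}\big(\|\psi\|_0^2+\|\theta\|_1^2\big)\leq
C\big(\|\psi\|_0^2+\|\theta\|_1^2\big).
\]
Hence $\psi=0$. This proves (c), and Theorem \ref{th:short}. Q.E.D.

\section{Estimates: proof of Theorem \ref{th:shi}}\label{s:shi}

From now on, $\na$, $\Delta=\na^i\na_i$, $d^\dagger$, and all norms refer to the
evolving metric $g$, and $u=\log w$. The idea is that the form $\beta$ of
(\ref{beta}) satisfies a heat equation, and that the curvature is controlled by
$\beta$ through an elliptic estimate. The evolution equation of the curvature is
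then not needed.

We write $\ell(S)$ and $S_1*\dots*S_m$ for linear and multilinear expressions
which, in the frames (\ref{frame}), are $SU(3)$-equivariant with coefficients
depending smoothly on $w$. The coefficients are bounded when $|u|\leq A$. We use
Weil's formulas for the Hodge star of primitive $2$-forms and $3$-forms,
\begin{equation}\label{weil}
\star\gamma=-\om\wedge J\gamma,\qquad
\star\re(c\,\Omega+\chi)=\im(c\,\Omega-\chi),
\end{equation}
where $J\gamma=\gamma(J\cdot,J\cdot)$.

\subsection{Torsion and curvature}\label{s:torsion}

The two terms of (\ref{beta}) have different types, so $dw=\ell(\beta)$ and
$\tau=\ell(\beta)$.

\begin{lemma}\label{lm:geom}
For a closed positive form $\vp$, the following hold.

{\rm (a)} $\na\om=\ell(\tau)$, $\ \tau=\ell(\na\om)$, and $\na\Omega=\ell(\beta)$.
Hence the covariant derivative of the coefficients of an $\ell$ or $*$ expression
is of the form $\ell(\beta)$.

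{\rm (b)} $|\na\om|^2=\ell(Rm)$ and $\Lie_{\na u}\om=\ell(Rm)+\tau*\tau$.

{\rm (c)} $d\tau=\ell(Rm)+\beta*\beta$.

{\rm (d)} $Ric=\ell(\na\beta)+\beta*\beta$.
\end{lemma}

\pf (a) The connection $\mathfrak D=\na-\frac12J\na J$ preserves $g$ and $J$. On
any almost-K\"ahler manifold, its torsion $N$ is a multiple of the Nijenhuis
tensor, and $N$ and $\na J$ determine each other linearly \cite{G}. Write
$\mathfrak D\Omega=\alpha\otimes\Omega$. Then $d\Omega-\alpha\wedge\Omega$ is the
image of $N$ under the isomorphism $\Lambda^{0,2}\otimes T^{1,0}\to\Lambda^{2,2}$
given by contraction with $\Omega$. Since $d\Omega=i\,\om\wedge\tau$ has type
$(2,2)$, we find that $\alpha^{0,1}=0$, and that $N$ and $\tau$ determine each
other linearly. Differentiating $|\Omega|^2=2w$ gives $2\re\alpha=du$. So
$\alpha=\frac12(du+i\,\iota_{\na u}\om)$, and (a) follows.

(b) The first identity is the Weitzenb\"ock formula for $\om$, which is harmonic
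and has constant length. For the second, $d\alpha=\frac i2\Lie_{\na u}\om$ is the
curvature of $\mathfrak D$ on $\Lambda^{3,0}$. By the Gauss equation for the
subbundle $T^{1,0}\subset TM\otimes\mathbf C$, this curvature is
$\ell(Rm)+\na J*\na J$.

(c) Let $\pi$ be the orthogonal projection on the real primitive forms of type
$(2,1)+(1,2)$, an irreducible $SU(3)$-module of dimension $12$. The form
$\na_X\vp$ lies in the tangent space at $\vp$ to its orbit under
$\mathbf R_+\times SO(6)$, which is an $SU(3)$-module of dimension at most $8$.
Hence $\pi\na_X\vp=0$, and differentiating gives $\pi\Delta\vp=\beta*\beta$. Now
$\tau=d^\dagger\vp$ by (\ref{weil}), so the Weitzenb\"ock formula gives
$d\tau=-\Delta\vp+\ell(Rm)$. Thus $\pi\,d\tau=\ell(Rm)+\beta*\beta$. The other
components of $d\tau$ are determined by $\om\wedge d\tau=dd\hp=0$ and
$d\tau\wedge\Omega=-\tau\wedge d\Omega=\tau*\tau$.

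(d) This is the standard argument of \cite{Br,BV}. By (a) and the Ricci identity
for $\om$ and $\Omega$, the component of $Rm$ in
$\Lambda^2\otimes\mathfrak{su}(3)^\perp$ is $\ell(\na\beta)+\beta*\beta$. An
algebraic curvature tensor with values in $\mathfrak{su}(3)$ is Ricci-flat. So
$Ric$ is a linear function of that component. Q.E.D.

\subsection{The evolution of $\beta$}

Let $\E_k$ denote any finite sum of $*$-products of factors $\na^j\beta$ and
$\na^jRm$, $j\geq0$, in which the total number of derivatives is at most $k+1$,
and at most $k$ if $Rm$ occurs. By Lemma \ref{lm:geom}(a), $\na\E_k=\E_{k+1}$.

\begin{lemma}\label{lm:heat}
Along the flow, $(\p_t-w\Delta)\na^k\beta=\E_k$ for all $k\geq0$.
\end{lemma}

\pf Write $\equiv$ for equality modulo $\E_0$, which contains $Rm*\beta$,
$\na\beta*\beta$, and $\beta*\beta*\beta$. Apply Lemma \ref{lm:var} to
$\psi=\p_t\vp=d\beta$. The conservation law says that $c$ is real, so by
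(\ref{weil})
\[
\p_tF=-w\star d\beta+2(\p_tw)\,\hp.
\]
Since $\star d\beta$ is primitive, $d\star d\beta=\om\wedge\gamma$ with $\gamma$
primitive, and (\ref{weil}) gives $d^\dagger d\beta=J\gamma$. Using also
(\ref{alg}), we obtain
\begin{equation}\label{dtbeta}
\p_t\beta=\Lambda d\,\p_tF\equiv-w\,Jd^\dagger d\beta+2\,\iota_{\na\p_tw}\vp.
\end{equation}
Next, $\star\beta=dw\wedge\hp-w\,d\hp$, so that
$d\star\beta=-2\,dw\wedge d\hp$ and $d^\dagger\beta=\beta*\beta$. The
Weitzenb\"ock formula then gives $d^\dagger d\beta\equiv-\Delta\beta$. By
(\ref{cons}), $\na\p_tw\equiv w\Delta\na w$. Moving $J$ and $\vp$ past $\Delta$
produces only terms in $\E_0$, so (\ref{dtbeta}) becomes
\[
\p_t\beta\equiv w\Delta\big(J\beta+2\,\iota_{\na w}\vp\big)=w\Delta\beta.
\]
This is the case $k=0$. Now $\p_tg=\ell(d\beta)=\ell(\na\beta)$, so for any tensor
$S$,
\[
[\p_t-w\Delta,\na]S=(\na^2\beta+\beta*\na\beta)*S+\beta*\na^2S
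+Rm*\na S+\na Rm*S.
\]
For $S=\na^k\beta$ this is $\E_{k+1}$, and the lemma follows by induction. Q.E.D.

\subsection{Lower order estimates}

Assume now that $|u|+|Rm|\leq A$ on $[0,T)$. Constants depend only on $A$, $T$,
$\vp_0$, and the order of differentiation.

\begin{lemma}\label{lm:low}
We have $|\beta|\leq C$, and $\sup_M|S|\leq C\|S\|_4$ for every tensor $S$ and
every $t\in[0,T)$.
\end{lemma}

\pf By Lemma \ref{lm:geom}(a) and (b), $\tau$ and $\Lie_{\na u}\om$ are bounded.
So is $\Delta u=\Lambda\Lie_{\na u}\om$. Fix $t$, and let $v=e^{s\Delta}f$ be the
heat flow of a function $f$ for the metric $g(t)$. Since $Ric$ is bounded,
Bochner's formula gives $(\p_s-\Delta)(s|\na v|^2+Cv^2)\leq0$ for $s\leq1$ and $C$
large. Hence $|\na e^{s\Delta}f|\leq Cs^{-1/2}\sup|f|$. The identity
\[
u=e^{\Delta}u-\int_0^1e^{s\Delta}\Delta u\;ds
\]
now bounds $\na u$, and therefore $\beta$.

Let $\Psi_t$ be the isotopy generated by $-\na w$. By (\ref{beta}),
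\[
\p_t\Psi_t^*\vp=\Psi_t^*d(w\tau),\qquad
\p_t\Psi_t^*\om=-\Psi_t^*\Lie_{\na w}\om.
\]
Both are bounded with respect to $\Psi_t^*g$, by Lemma \ref{lm:geom}(b) and (c).
Since $g$ is a smooth equivariant function of $(\om,\vp)$, it follows that
$|\p_t\Psi_t^*g|_{\Psi_t^*g}\leq C$. Thus the metrics $\Psi_t^*g(t)$ are uniformly
equivalent to $g(0)$. The first-order Sobolev inequalities for functions are then
uniform for $g(t)$, and by Kato's inequality they hold for tensors. Iterating them
four times gives the claim. Q.E.D.

\subsection{Higher order estimates}

We use Hamilton's interpolation inequality \cite[Corollary 12.6]{Ha}. For any
tensor $S$ and $1\leq j<k$,
\[
\int_M|\na^jS|^{2k/j}\leq C\sup_M|S|^{2(k/j-1)}\int_M|\na^kS|^2,
\]
with $C$ independent of the metric. The tensors $\beta$ and $Rm$ are bounded, and
the volume form $\nu$ is fixed. So by H\"older's inequality, a product of factors
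$\na^j\beta$ and $\na^jRm$ with at most $k$ derivatives in all has $L^2$ norm at
most $C(1+\|\beta\|_k+\|Rm\|_k)$. The last term can be omitted if $Rm$ does not
occur. In particular,
\begin{equation}\label{moser}
\|\E_k\|_0\leq C(1+\|\beta\|_{k+1}+\|Rm\|_k),\qquad
\|Ric\|_k\leq C(1+\|\beta\|_{k+1}),
\end{equation}
where the second bound uses Lemma \ref{lm:geom}(d).

On any Riemannian manifold, the second Bianchi identity gives
$\Delta Rm=\ell(\na^2Ric)+Rm*Rm$, with contractions involving only the metric.
Differentiate this $k-1$ times, commute derivatives, pair with $\na^{k-1}Rm$, and
integrate by parts. The result is
\[
\|\na^kRm\|_0^2\leq C\,\|\na^kRic\|_0\,\|\na^kRm\|_0+C(1+\|Rm\|_{k-1})^2.
\]
By induction on $k$ and (\ref{moser}), we get
$\|Rm\|_k\leq C(1+\|\beta\|_{k+1})$. Hence
$\|\E_k\|_0\leq C(1+\|\beta\|_{k+1})$.

Now pair the equation for $\na^j\beta$ in Lemma \ref{lm:heat} with $\na^j\beta$ and
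integrate by parts. The terms coming from $\na w$ and $\p_tg$ are also of the form
$\int\E_j*\na^j\beta$. Summing over $j\leq k$, we find
\[
\frac d{dt}\|\beta\|_k^2\leq-2e^{-A}\|\na\beta\|_k^2
+C\,\|\beta\|_k\,(1+\|\beta\|_{k+1})\leq C(1+\|\beta\|_k^2).
\]
So every $\|\beta\|_k$ is bounded on $[0,T)$. By Lemma \ref{lm:low}, every
$|\na^k\beta|$ is bounded, and by Lemma \ref{lm:geom}(a) so is every $|\na^k\vp|$.

\subsection{Extension of the flow}

The tensors $\p_t\vp=d\beta$ and $\p_tg=\ell(\na\beta)$ are now bounded, together
with all their covariant derivatives. We conclude as in \cite[\S14]{Ha}.
Integrating $\p_tg$ shows that the metrics $g(t)$ are uniformly equivalent to
$g(0)$. Integrating $\p_t\Gamma=\ell(\na\p_tg)$ bounds the derivatives of
$\Gamma(t)-\Gamma(0)$, by induction on their order. Hence $\p_t\vp$ is bounded in
every $C^k$ norm of $g(0)$, and $\vp(t)$ converges smoothly as $t\to T$. The limit
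is closed and primitive, and it is positive by Theorem \ref{th:short}(b). Theorem
\ref{th:short}(a) continues the flow from this limit. The continuation is smooth
across $t=T$, since the equation expresses time derivatives through space
derivatives. This proves Theorem \ref{th:shi}. Q.E.D.

\end{document}
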